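\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\title{Positively curved GKM$_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus $T$ act effectively and isometrically on a compact orientable manifold $M$ of positive sectional curvature, and let the action be of GKM type. Goertsches and Wiemeler showed that $M$ has the real cohomology of a rank one symmetric space if any three weights at a fixed point are linearly independent.

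We remove this hypothesis for $\dim T\geq 4$. The only exception has $\dim T=4$ and $\dim M=24$, and it occurs for $F_4/\Spin(8)$. For tori of any dimension, we show that it suffices that no weight is an integer combination of two others.
\end{abstract}

\maketitle

\section{Introduction}

Every known positively curved manifold of even dimension considered in \cite{GW}, that is, the compact rank one symmetric spaces (CROSSs), the three Wallach flag manifolds \cite{Wa} and Eschenburg's biquotient, carries an isometric torus action of type GKM$_2$. Here an action is of type GKM$_k$ if $H^{\odd}(M;\R)=0$, there are finitely many fixed points, and any $k$ weights at a fixed point are linearly independent. Goertsches and Wiemeler \cite{GW} proved that an orientable positively curved GKM$_3$-manifold has the real cohomology ring of a CROSS. Their hypothesis excludes all the nonsymmetric examples.

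Later work replaced conditions on the weights by a bound on $\dim T$. For even-dimensional $M$ with $H^{\odd}(M;\R)=0$, the same conclusion was obtained by Kennard, Wiemeler and Wilking \cite{KWW} for $\dim T\geq7$ and by Nienhaus \cite{N} for $\dim T\geq6$. Recently Nienhaus and Wulle \cite{NW} showed that a fixed point component of a three-torus is rationally a sphere, $\C P^m$, $\HH P^m$ or $S^2\times\HH P^m$. Whenever the last type can be excluded, the recognition theorem of \cite{N} lowers the bound to five. These results need no GKM condition. They depend on knowing that subtori of codimension two have standard fixed point components, and this is false for $\dim T=4$.

In this paper we treat GKM$_2$-actions of tori of dimension at least four. We also weaken the GKM$_3$ condition for tori of any dimension.

\begin{theorem}\label{main}
Let $M$ be a compact connected orientable Riemannian manifold of positive sectional curvature with an effective isometric action of a torus $T$ of type GKM$_2$.
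\begin{enumerate}
\item If no weight at a fixed point is an integer linear combination of two other weights at that point, then $M$ has the real cohomology ring of a CROSS.
\item If $\dim T\geq4$, then $M$ has the real cohomology ring of a CROSS, unless $\dim T=4$, $\dim M=24$ and the weights at some fixed point form a root system of type $D_4$.
\end{enumerate}
Apart from this exception, the labelled GKM graph of $M$ is in both cases that of a linear action on a CROSS, and the ring isomorphism preserves the real Pontryagin classes.
\end{theorem}

Part (1) contains the main theorem of \cite{GW} and, unlike that theorem, applies to two-tori acting in arbitrarily high dimensions. The exception in part (2) is necessary because of $F_4/\Spin(8)$.

\begin{cor}\label{acs}
Suppose that $M$ satisfies the hypothesis of (1), or that $\dim T\geq4$ and $\dim M\neq24$. If $M$ has an invariant almost complex structure, then it has the real cohomology ring of a complex projective space.
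\end{cor}

We do not obtain a complete classification of positively curved GKM$_2$-manifolds. We do not determine the cohomology in the exceptional case, and for $\dim T\leq3$ we need the hypothesis in (1). The appendix shows that the consequences of positive curvature used here cannot settle either question.

Section~\ref{sec:gkm} fixes notation and contains all the geometric input, and Section~\ref{sec:strategy} outlines the proof. In Section~\ref{sec:cross} we characterize the GKM graphs of CROSSs, which proves part (1). Part (2) is proved in Section~\ref{sec:main}. Section~\ref{sec:integer} treats integer coefficients.

\section{GKM theory}\label{sec:gkm}

Throughout, $M$ and $T$ are as in the first sentence of Theorem~\ref{main}. The vertices of the GKM graph $\Gamma_M$ are the fixed points, and its edges are the invariant two-spheres. Each edge is labelled by its weight, an element of the weight lattice of $T$ defined up to sign. Two edges at the same vertex are never proportional, so we name edges by their weights. The \emph{end} of an edge at a vertex is its other vertex.

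\begin{theorem}[{\cite{GKM}, see \cite[Section 2]{GW}}]\label{gkm}
The graph $\Gamma_M$ is connected, and together with its labels it determines the ring $H^*(M;\R)$ and the real Pontryagin classes of $M$.
\end{theorem}

Let $L$ be a subgroup of the weight lattice and $p$ a vertex. Let $M_L$ be the component through $p$ of the fixed point set of the common kernel of the characters in $L$. This kernel may be disconnected. The weights of $M_L$ are the weights of $M$ which lie in $L$. The manifold $M_L$ is totally geodesic, and it is orientable by \cite[Section 1]{KWW}. By Synge's theorem it is simply connected.

We call the component through $p$ of the graph of $M_L$ a \emph{face}. Along an edge $\alpha$ of a face we have the usual congruence:
\begin{equation}\label{cong}
\text{the weights at the two vertices agree modulo $\Z\alpha$, up to order and signs.}
\end{equation}
Hence the weights of a face generate the same lattice at each vertex. Its rank is the \emph{rank} of the face, and a face of rank two is a \emph{plane}. A face is determined by its lattice and one vertex, and we use the same symbol for the face and its lattice. Thus $\gen{\alpha,\beta}$ is the plane generated by two edges at a vertex.

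An orientation of $M_L$ gives an Euler class $e_p$ at each vertex, which is up to sign the product of the weights. If $\alpha$ joins $p$ and $q$, then
\begin{equation}\label{euler}
e_p/\alpha\equiv-e_q/\alpha\pmod\alpha,
\end{equation}
because the oriented two-sphere has opposite weights at its poles. If the face has the same weights at $p$ and $q$, this gives $e_p=-e_q$. Therefore
\begin{equation}\label{triangle}
\text{no face has the same weights at three pairwise adjacent vertices.}
\end{equation}

A pair $(\alpha,\beta)$ of edges at a vertex is \emph{closed} if their ends coincide or are joined by an edge of weight $\alpha+\beta$ or $\alpha-\beta$, which we call a \emph{closing edge}. Otherwise the pair is \emph{open}. A face is \emph{linear} if it contains no open pair.

We use two theorems on a compact positively curved manifold $N^n$. By Hsiang and Kleiner \cite{HK}, if $n=4$ and $N$ is orientable with a nontrivial isometric circle action, then $N$ is homeomorphic to $S^4$ or $\C P^2$. By Wilking \cite[Theorem 2.1]{Wi}, if $N_1,N_2\subset N$ are compact totally geodesic submanifolds of codimensions $k_1\leq k_2$, then $N_1\to N$ is $(n-2k_1+1)$-connected, and $N_1\cap N_2\to N_2$ is $(n-k_1-k_2)$-connected if $k_1+k_2\leq n$.

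\begin{lemma}\label{geo}
\begin{enumerate}
\item Every two-valent face is linear.
\item Every three-valent face which contains a two-valent face is linear.
\item Let $X$ be a face of rank three, and let $P,P'\subset X$ be planes containing an edge from $v$ to $a$. If every edge of $X$ at $v$ lies in $P$ or $P'$, then $v$ and $a$ are the only common vertices of $P$ and $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \cite{HK} the face is a biangle or a triangle. In a triangle with weights $\alpha,\beta,\gamma$, \eqref{cong} gives $\gamma=\pm\alpha\pm\beta$.

(2) The inclusion $Z^4\subset N^6$ of the corresponding manifolds is $3$-connected, so $\chi(N)=2+2b_2(Z)$. If $b_2(Z)=0$, there are only two vertices. Otherwise the face consists of a triangle and a fourth vertex. Write the weights of the triangle as $p_i-p_j$, where $0\leq i<j\leq2$ and $p_0=0$. The normal bundle of $Z$ is a complex line bundle, so its weights satisfy $w_i\equiv w_j$ modulo $p_i-p_j$. Hence $w_i=w_0-kp_i$ for a constant $k$. Now \eqref{cong} along $w_0$ gives $k=\pm1$, so all pairs are closed.

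(3) The manifolds of $P$ and $P'$ are transverse at $v$ in that of $X$. By Wilking's theorem their intersection is connected, so it is the two-sphere of the edge.
\end{proof}

\section{Strategy of the proof}\label{sec:strategy}

As in \cite{GW}, we identify the labelled graph and apply Theorem~\ref{gkm}. We first show that a linear face is the graph of an action on a CROSS. Under the hypothesis of Theorem~\ref{main}(1), every pair of edges generates a two-valent face, so this proves part (1).

For part (2) we study a minimal nonlinear face of rank four. This adapts an idea of \cite{KWW}, where one passes to the fixed point set of a maximal finite isotropy group and then looks for transverse intersections. Minimality strongly restricts the weights modulo any nonlinear plane. On the other hand, an open pair and a third edge span a tetrahedron which must contain a second open pair. Playing these facts against each other, we find an edge that is open in two planes, and then a vertex of type $D_4$. Finally, a convexity argument shows that such a face cannot be enlarged.

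\section{Torus actions on compact rank one symmetric spaces}\label{sec:cross}

The GKM graphs of linear actions on CROSSs are the following \cite[Section 4]{GW}.
\begin{itemize}
\item $S^{2n}$: two vertices, with arbitrary weights.
\item $\C P^n$: vertices $0,\dots,n$, with one edge $a_i-a_j$ between $i$ and $j$.
\item $\HH P^n$: vertices $0,\dots,n$, with two edges $a_i\pm a_j$ between $i$ and $j$.
\item $\OO P^2$: a triangle with four edges on each side. One side has weights $\alpha_1,\dots,\alpha_4$. The other two have the weights $\frac12(\pm\alpha_1\pm\alpha_2\pm\alpha_3\pm\alpha_4)$ with an even, respectively odd, number of minus signs.
\end{itemize}
Every such labelling by weights of $T$ is realized by a homomorphism from $T$ to a maximal torus of the isometry group.

The next proposition is proved in \cite{GW} for $3$-independent weights; another extension of that argument is in \cite[Section 7]{KWW}. We use extremal weights and sums of squares of weights. The latter represent the equivariant first Pontryagin class, which is also the main tool in \cite{NW}.

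\begin{prop}\label{linear}
A linear face is one of the graphs in this list.
\end{prop}

\begin{proof}
Any two vertices are adjacent, and we may assume that there are at least three. Let $A,B,C$ be the sets of weights on the sides of a triangle. Their elements are pairwise independent. Evaluate them on a generic element $\xi$ of the Lie algebra, and write $A_\xi,B_\xi,C_\xi$ for the positive representatives. Suppose that the largest element $\beta$ of $B_\xi\cup C_\xi$ lies in $B$. Then $\beta+\alpha\notin\pm C$ for $\alpha\in A_\xi$. Since all pairs are closed,
\begin{equation}\label{surj}
\alpha\mapsto\pm(\beta-\alpha)\quad\text{is a surjection }A_\xi\to C.
\end{equation}
The same holds with $A,B,C$ permuted.

\step{1} \emph{All sides have the same number $k$ of edges.}
Suppose that $|A|,|B|,|C|$ are not all equal. If the largest of all the weights is $\alpha\in A_\xi$, then $C_\xi=\alpha-B_\xi$ by \eqref{surj}, so $|B|=|C|$. Hence the largest weight lies in $A$ for every generic $\xi$. When $\xi$ crosses the wall $\beta=0$, where $\beta\in B$, the set $C_\xi$ does not change. So $B_\xi$ is translated, and comparing sums shows that the translation is $-2\beta/|B|$. This is impossible if $B$ has a second element $\beta'$, since the finite set $B_\xi\cap(\beta'+\R\beta)$ does not change. Thus $B=\{\beta\}$, $C=\{\gamma\}$ and $A=\{\beta\pm\gamma\}$.

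It follows that being equal or joined by several edges is an equivalence relation with more than one class, and that equivalent vertices are joined by exactly two edges. The valence is constant, so all classes have the same size. If $\alpha,\alpha'$ is a double edge at $p$, every vertex outside the class of $p$ is joined to $p$ by one of the two weights $\frac12(\alpha\pm\alpha')$. So there are four vertices, each with the weights $\alpha,\alpha',\frac12(\alpha\pm\alpha')$. This contradicts \eqref{triangle}.

\step{2} \emph{The case $k=1$.}
Let $a_1,\dots,a_n$ be the weights at the vertex $0$, and write the edge $ij$ as $a_i-\sigma_{ij}a_j$ with $\sigma_{ij}=\pm1$. If $\sigma_{ij}\sigma_{jl}\sigma_{il}=1$ for all triples, we can change signs so that all $\sigma_{ij}=1$, and we obtain $\C P^n$.

If the product is $-1$ for some triple, we may assume that its three signs are $-1$. Closedness in the triangle $ijl$ gives $a_i+a_j+a_l=0$, so the edge $ij$ has weight $a_l$. Among four indices the number of such triples is even, and two of them would give two equal weights at $0$. Hence $n=3$, and all four vertices have the same weights, contradicting \eqref{triangle}.

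\step{3} \emph{The case $k=2$.}
Let $A_\xi=\{\alpha,\alpha'\}$ and $B_\xi=\{\beta,\beta'\}$, where $\alpha$ is the largest weight and $\beta$ is the largest in $B_\xi\cup C_\xi$. Applying \eqref{surj} twice gives $\beta-\alpha'=\pm(\alpha-\beta')$, and the maximality of $\alpha$ forces $\alpha+\alpha'=\beta+\beta'$. So the triangle has the weights $a_i\pm a_j$ of $\HH P^2$.

Assign to a double edge $\alpha,\alpha'$ the two-element set $\{\frac12(\alpha+\alpha'),\frac12(\alpha-\alpha')\}$ of vectors up to sign. The sides of any triangle then carry the three two-element subsets of a three-element set. The sets at one vertex therefore intersect pairwise. If they have a common element, we obtain $\HH P^n$. Otherwise there are exactly three of them and all four vertices have the same weights, contradicting \eqref{triangle}.

\step{4} \emph{The case $k\geq3$.}
Put $Q_A=\sum_{\alpha\in A}\alpha^2$, and define $Q_B,Q_C$ likewise. Fix $\alpha\in A$. For $\beta\in B\cup C$, Step 1 applied to the face $L=\gen{\alpha,\beta}$ gives $|B\cap L|=|C\cap L|$. By induction over these lattices, $B$ and $C$ have equally many elements in $\pm\beta+\Z\alpha$. So $\alpha$ divides $Q_B-Q_C$. Since $k\geq3$, we get $Q_B=Q_C$, and by symmetry $Q_A=Q_C$.

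The map \eqref{surj} is now bijective, and summing squares gives
\[
\beta=\frac2k\sum_{\alpha\in A_\xi}\alpha .
\]
Letting $\xi$ cross the wall $\alpha=0$, we see that $4\alpha/k$ lies in the lattice generated by $A\cup B\cup C$. By symmetry this holds for every generator of that lattice, so $k=4$. The displayed formula and \eqref{surj}, used on both sides of such a wall, show that the triangle has the weights of $\OO P^2$.

Any further vertex is joined to a given vertex of the side $A$ by $B$ or $C$. So there is at most one further vertex. If there is one, all four vertices have the weights $A\cup B\cup C$, contradicting \eqref{triangle}.
\end{proof}

This proves Theorem~\ref{main}(1). We will also use the following consequence of the list.

\begin{cor}\label{cayley}
Suppose that in a linear face three edges $\alpha_1,\alpha_2,\alpha_3$ join $p$ to $q$, and that an edge $w$ at $p$ does not end at $q$. Then a fourth edge joins $p$ to $q$, and its weight is $2w\pm\alpha_1\pm\alpha_2\pm\alpha_3$ for some choice of signs.
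\end{cor}

\section{The GKM graphs of positively curved manifolds}\label{sec:main}

A face is \emph{minimal} if it has rank four, is not linear, and all its proper faces of rank four are linear. In Subsections \ref{ss:min}--\ref{ss:d4} we work inside a minimal face $\Gamma$ with lattice $\Lambda$.

\subsection{Nonlinear planes}\label{ss:min}

\begin{lemma}\label{basic}
Let $q$ be a vertex of a nonlinear plane $P$. The weights at $q$ have the following properties.
\begin{enumerate}
\item $\Lambda/P\cong\Z^2$. Up to sign, the weights outside $P$ fall into two or three classes modulo $P$, which are among $\gamma,\delta,\gamma+\delta$ for a basis $\gamma,\delta$.
\item Let $w\notin P$ be a weight and $X=P+\Z w$. The weights in $X$ lie in $P$ or in $\pm w+P$. Every other weight generates $\Lambda/X\cong\Z$. If these other weights are signed so as to agree modulo $X$, they lie in at most two classes modulo $P$, which differ by $w$.
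\item $P$ has at least three weights. If it has exactly three, any two of them form a basis of $P$.
\item Let $P'$ be another nonlinear plane through $q$, with $P\cap P'=\Z\mu\neq0$, and let $\varphi\colon P\to\Z$ be onto with kernel $\Z\mu$. Then $|\varphi|\leq1$ on the weights of $P$. If $y,y'\notin P+P'$ are weights with $y-y'\in P$, then $|\varphi(y-y')|\leq1$. If $\mu$ is not a weight at $q$, then $P$ has at least four weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Together with $P$, any two weights that are independent modulo $P$ generate a nonlinear face of rank four, hence all of $\Lambda$. This gives (1), and (2) follows. Part (3) is Lemma~\ref{geo}. The first two claims of (4) are part (2) for $P'$. They show that the weights of $P$ lie in one coset of $\Z\mu$, apart from at most one multiple of $\mu$. So the last claim follows from (3).
\end{proof}

We call (1) and (2) the \emph{height bound} for $P$. They exclude, for instance, a weight in $2w+P$. By (1), \emph{a pair of edges which generates a nonsaturated subgroup of $\Lambda$ is closed}.

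\begin{lemma}\label{trans}
Let $\alpha,x,y$ be edges at $v$ which generate a face $X$ of rank three. Suppose that all weights of $X$ at $v$ other than $\alpha$ lie in $\pm x+\Z\alpha$ or $\pm y+\Z\alpha$. Then $(\alpha,x)$ is closed.
\end{lemma}

\begin{proof}
Suppose not. Let $a$ be the end of $\alpha$, and put $P=\gen{\alpha,x}$ and $P'=\gen{\alpha,y}$. Write the other weights at $v$ as $x_i=x+i\alpha$ ($i\in I$) and $y_j=y+j\alpha$ ($j\in J$), with ends $q_i$ and $r_j$.

Each pair $(x_i,y_j)$ generates a two-valent face, so it is closed. Since $x_i\pm y_j$ is not a weight at $a$, we have $q_i=a$ if and only if $r_j=a$. As $q_0\neq a$, none of these ends is $a$. By Lemma~\ref{geo}(3), $r_j$ is not a vertex of $P$. So $q_i$ and $r_j$ are joined by an edge
\[
n_{ij}=y_j-\epsilon_{ij}x_i,\qquad\epsilon_{ij}=\pm1 .
\]
By counting, these are all the edges of $X$ at $q_i$ outside $P$, and all those at $r_j$ outside $P'$.

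\step{1} \emph{All pairs $(\alpha,x_i)$ and $(\alpha,y_j)$ are open.}
Suppose that $(\alpha,y_j)$ has a closing edge $y'$. The plane $\gen{y',n_{ij}}$ is two-valent, as one sees at $a$. So $a$ and $q_i$ are joined by $y'\pm n_{ij}$. Only the difference can be a weight at $a$, and it closes $(\alpha,x_i)$. The same argument applies with $x$ and $y$ exchanged. Since $(\alpha,x)$ is open, the claim follows.

We may thus assume that $\max I=0$. Note that $|I|\geq2$. Put $b=q_0$, $n_j=n_{0j}$ and $\epsilon_j=\epsilon_{0j}$.

\step{2} \emph{If there is an edge of weight $\alpha$ at $b$, it is closed with every $n_j$.}
Suppose that $(\alpha,n_j)$ is open. By the height bound for this plane, all $\epsilon_{j'}$ have the same value $\epsilon$, and a third edge of $P$ at $b$ has weight $x+i\alpha$ with $i\neq0$. Let $s$ be its end. This edge generates a two-valent face with $n_j$. The closing edge from $r_j$ to $s$ must have weight $y_j+\epsilon i\alpha$, so it lies in $P'$ and $s\in\{v,a\}$.

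If $s=v$, then $q_i=b$. All the $n_{ij'}$ are then edges at $b$, which gives $J-\epsilon i\subset J$, an absurdity. If $s=a$, then $|i|\geq2$ by Step 1. So $(x,x+i\alpha)$ is closed at $b$, and $i\alpha$ or $2x+i\alpha$ is a weight at $v$. This is false.

\step{3} \emph{Some edge $\nu=kx-\alpha$ at $b$ is open with every $n_j$.}
By \eqref{cong} along $x$, there are two edges of this form at $b$ if $-1\in I$, and one otherwise. Suppose that such an edge $\nu$, with end $s$, is closed with $n_j$.

If the closing edge $n_j\pm\nu$ lies in $P'$, its weight is $y_j\pm\alpha$ and $s\in\{v,a\}$. Step 1 gives $s=v$, so $\nu=x-\alpha$ and $q_{-1}=b$. Otherwise the closing edge is some $n_{ij}$, necessarily with $i=-1$, and $s=q_{-1}\neq b$. Then $\nu=\pm\alpha$ if $\epsilon_{-1,j}=\epsilon_j$, and $\nu=2x-\alpha$ if not.

All three cases require $-1\in I$. The first excludes the other two, and the second excludes the third by Step 2. This proves the claim.

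\step{4}
Let $\nu=kx-\alpha$ be any edge as in Step 3. Then $k\neq0$ by Step 2. The nonlinear plane $\Pi=\gen{\nu,n_j}$ is the kernel of the homomorphism $h\colon X\to\Z$ with $h(x)=1$, $h(\alpha)=k$ and $h(y_j)=\epsilon_j$. It contains another edge $n_{j'}$ only if $\epsilon_{j'}=-\epsilon_j$ and $j'-j=-2\epsilon_j/k$. So $\Pi$ is three-valent, and $n_{j'}-n_j=2\epsilon_j\nu/k$. Lemma~\ref{basic}(3) gives $|k|=2$.

The height bound at $r_j$ gives $|h(n_{ij})|\leq1$, hence $|1+ik|\leq2$ for all $i\in I$. Therefore $k=2$ and $I=\{-1,0\}$, and $P$ is three-valent. Its third edge at $b$ is closed with some $n_j$, and it is not $\alpha$ by Lemma~\ref{basic}(3). By Step 3 it is $x-\alpha$ and ends at $v$.

The Euler classes of $P$ at $v$ and $b$ are thus $\sigma x(x-\alpha)\alpha$ and $\sigma'x(x-\alpha)(2x-\alpha)$ for some signs $\sigma,\sigma'$. Now \eqref{euler} gives $\sigma=\sigma'$ along $x$, and $\sigma=-\sigma'$ along $x-\alpha$. This is a contradiction.
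\end{proof}

A \emph{$\mu$-bridge} from $a$ to $b$ is an open pair whose edges end at $a$ and $b$ and, for a suitable choice of signs, have weights $x$ and $x-\mu$. Its plane passes through $a$ and $b$ and contains $\mu$.

In the next two lemmas $(\alpha,\beta)$ is an open pair at $v$ with ends $a,b$ and plane $P$. A \emph{bridge} means an $(\alpha+\beta)$- or $(\alpha-\beta)$-bridge from $a$ to $b$.

\begin{lemma}\label{tet}
Let $w\notin P$ be an edge at $v$ with end $r$.
\begin{enumerate}
\item If $r\neq a,b$, then any closing edges of $(\alpha,w)$ and $(\beta,w)$ form a bridge at $r$.
\item If $r=b$, $t$ is a closing edge of $(\alpha,w)$, and $w'$ is a closing edge of $(\beta,t)$, then $(w',w)$ is a bridge at $v$. The symmetric statement holds for $r=a$.
\end{enumerate}
Hence $P+\Z w$ contains a plane other than $P$ which is generated by a bridge, or by an open pair containing the edge $\alpha$ or the edge $\beta$.
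\end{lemma}

\begin{proof}
In both cases the two weights lie in $w+P$ and differ by $\pm\alpha\pm\beta$. An edge from $a$ to $b$ cannot have their difference as its weight, because $(\alpha,\beta)$ is open. It cannot have their sum, by the height bound.
\end{proof}

\begin{lemma}\label{bridge}
Suppose that there is a $\mu$-bridge with plane other than $P$, where $\mu=\alpha-\beta$.
\begin{enumerate}
\item There is no $(\alpha+\beta)$-bridge with plane other than $P$.
\item If $\mu$ is a weight at $a$, then this edge belongs to an open pair in the plane of each $\mu$-bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise Lemma~\ref{basic}(4) gives $|i\pm j|\leq1$ for each weight $i\alpha+j\beta$ at $a$, and $P$ is two-valent.

(2) Let $(x,x-\mu)$ be a $\mu$-bridge at $c$, and let $b'\neq b$ be the end of $\mu$. Suppose that $b'\neq c$ and that $(\mu,x)$ is closed at $a$. The weight $x-\mu$ is already taken at $c$, so the closing edge is $x+\mu$. The pair $(x+\mu,x-\mu)$ is closed, so $b$ and $b'$ are joined by $2\mu$ or $2x$. The first is impossible at $b'$. The second contradicts Lemma~\ref{basic}(4) at $b$.

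Suppose that $b'=c$ and that $(\mu,x-\mu)$ is closed at $c$. The weight $x$ is already taken at $a$, so the closing edge is $x-2\mu$. The pair $(x,x-2\mu)$ is closed, so $2\mu$ or $2(x-\mu)$ is a weight at $c$. Both are impossible.
\end{proof}

\begin{lemma}\label{three}
Each class in Lemma~\ref{basic}(1) contains at least three weights.
\end{lemma}

\begin{proof}
The size of a class is the same at all vertices of $P$. Suppose that $X=P+\Z w$ has at most two weights outside $P$. Choose an open pair in $P$. Lemma~\ref{tet} gives a second nonlinear plane $P'\subset X$ which meets $P$ in $\Z\nu$ at a vertex $q$. Here $\nu$ is the edge $\alpha$ or $\beta$, or else $\nu=\alpha\pm\beta$, $q=a$ and $P'$ is the plane of a bridge.

The plane $P'$ has at most three weights, so $\nu$ is a weight at $q$ by Lemma~\ref{basic}(4). In all cases this edge belongs to an open pair in $P$, by Lemma~\ref{bridge}(2). All weights of $X$ at $q$ lie in $P\cup P'$. So by Lemma~\ref{basic}(4) and \eqref{cong}, Lemma~\ref{trans} applies at both vertices of $\nu$, a contradiction.
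\end{proof}

\subsection{Existence of critical edges}

An edge $\alpha$ is \emph{open in} a plane if, at one of its two vertices, it belongs to an open pair in that plane. Let $n(\alpha)$ be the number of such planes. We call $\alpha$ \emph{critical} if $n(\alpha)\geq2$.

\begin{lemma}\label{exist}
There is a critical edge.
\end{lemma}

\begin{proof}
Suppose not. Then an edge of an open pair is closed with every edge outside the plane of that pair. Call $(a,b,\mu)$ a \emph{gap} if there are $\mu$-bridges from $a$ to $b$ in at least two planes. By Lemmas \ref{tet} and \ref{bridge}(1), every open pair, with plane $P$, belongs to a unique gap (up to the sign of $\mu$), and this gap has a further bridge in $P+\Z w$ for each weight $w\notin P$. In particular, every gap has three bridge planes which are independent modulo $\mu$.

Fix a gap $(a,b,\mu)$. A \emph{row} is the set of weights at $a$ in a coset $y+\Z\mu$ with $y\notin\R\mu$. All statements below also hold with $a$ and $b$ exchanged.

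\step{1}
Every edge $y\notin\R\mu$ at $a$ which does not end at $b$ belongs to a $\mu$-bridge. To see this, take a $\mu$-bridge $(x,x-\mu)$ at $c$ whose plane does not contain $y$. Apply Lemma~\ref{tet} to $y$ if it ends at $c$, and to a closing edge of $(x,y)$ otherwise.

By Lemma~\ref{bridge}(2), $\mu$ is not a weight at $a$. By Lemma~\ref{basic}(4), every bridge plane has at least four weights, so its row has at least three.

It follows that every nonlinear plane $\Pi$ through $a$ contains $\mu$. Otherwise the height bound puts any two weights $y,y+j\mu$ with $j\geq2$ into the span of $\Pi$ and $\mu$. This span cannot contain three independent rows.

\step{2}
Call an edge at $a$ \emph{extreme} if it is the first or last among the edges of its row that do not end at $b$. Let $\alpha$ be extreme, with end $v$, bridge $(\alpha,\beta)$, where $\beta=\alpha-\mu$, and plane $P$. We claim that there is a gap $(v,z,\mu)$.

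The only possible edges at $a$ congruent to $\pm\mu$ modulo $\alpha$ are $\alpha\pm\mu$. Suppose that each one that occurs is closed with $\alpha$. It then yields an edge at $v$ in the same congruence class and different from $\beta$, namely itself or a closing edge. The two yield the same edge only if both occur and have the same end. This end is not $b$, where the weight $\alpha-\mu$ is taken, so $\alpha$ would not be extreme. Hence there are more such edges at $v$ than at $a$, contradicting \eqref{cong}.

So a pair $(\alpha,\alpha\pm\mu)$ is open. It belongs to a gap $(v,z,\mu')$ with $\mu'=\mu$ or $\mu'=2\alpha\pm\mu$. Every edge $y_j=y+j\mu$ of a row outside $P$ yields an edge $y_j+\epsilon_j\alpha$ at $v$, where $\epsilon_j=0$ if $y_j$ ends at $v$, and $\epsilon_j=\pm1$ otherwise. Apply Lemma~\ref{basic}(4) at $v$, with a $\mu'$-bridge plane $P'\neq P$ such that $y\notin P+P'$. If $\mu'=2\alpha\pm\mu$, then $|\varphi(\alpha)|=1$ and $|\varphi(\mu)|=2$, which rules out a row with three elements. Thus $\mu'=\mu$.

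The same lemma now shows that the $\epsilon_j$ of a row do not take both signs, and that no weight at $v$ lies in $2\alpha+\Z\mu$.

\step{3} \emph{The edges of a row have distinct ends.}
Choose $\alpha$ as in Step 2 so that the row is not in $P$. Suppose that $y_j$ and $y_l$ both end at $r\neq v$. Then $\epsilon_j=\epsilon_l$. The pairs $(y_j,y_l+\epsilon_l\alpha)$ and $(y_l,y_j+\epsilon_j\alpha)$ at $r$ generate planes through $a$ which do not contain $\mu$, so they are closed. By the height bound, their closing edges from $a$ to $v$ are $\alpha\pm(j-l)\mu$. So $\alpha$ is not extreme, a contradiction.

If $y_j$ and $y_l$ both end at $v$, the closing edges of $(\beta,y_j)$ and $(\beta,y_l)$ join $a$ to $b$. They lie in one row by Lemma~\ref{basic}(4), which we have just excluded.

\step{4} \emph{There is an edge $c\mu$ at $a$, with $c\geq2$.}
Let $y_p$ be extreme. For each $y_j$ in its row with $|j-p|\geq2$, the pair $(y_p,y_j)$ is closed. By Steps 2 and 3 its closing edge is $(j-p)\mu$. So there is at most one such $j$. If the row had four or more elements, both $y_{p-1}$ and $y_{p+1}$ would occur. Taking for $y_p$ the first and the last extreme edge, we would find two edges of the row ending at $b$, contrary to Step 3. So the row has three elements, and the fourth weight of the plane is a multiple of $\mu$.

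\step{5}
Let $b'$ be the end of $c\mu$, and let $a'$ be the end of the corresponding edge at $b$. Among three independent bridge rows at most one contains an edge ending at $b'$. Indeed, suppose that $y,y'$ from two of them end at $b'$, and take $y''$ in the third which does not. The face $\gen{c\mu,y,y',y''}$ is proper, hence linear. Corollary~\ref{cayley} gives a weight in $2y''+\gen{\mu,y,y'}$, against the height bound.

The same holds at $b$. So there is a bridge $(y,y-\mu)$ at a vertex $r\neq a',b'$. The closing edge of $(y,c\mu)$ joins $r$ to $b'$ and has weight $y\pm c\mu$. Step 3 at $b$ gives $b'\neq b$.

The vertex $b'$ lies on all bridge planes, so it has no weight in $2y+\Z\mu$. Its only edge proportional to $\mu$ ends at $a$. Hence $(y-\mu,y\pm c\mu)$ is open, which forces $y\pm c\mu=y-2\mu$. Symmetrically, $a'\neq a$ and $r$ is joined to $a'$ by $y+\mu$. The same two facts about $b'$ show that $a'\neq b'$ and that $(y+\mu,y-2\mu)$ is open. But this pair generates a nonsaturated subgroup.
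\end{proof}

\subsection{The weights along a critical edge}

Let $\alpha$ be an edge with vertices $v$ and $a$. The images in $\Lambda/\Z\alpha$ of the other weights at $v$, taken up to sign, are the \emph{points} of $\alpha$. By \eqref{cong}, the same number of edges lies over a given point at $v$ and at $a$.

\begin{lemma}\label{points}
The points of a critical edge form one of the configurations
\begin{align*}
\mathrm{(I)}\quad&d_1,\ d_2,\ d_3,\ \tfrac12(d_1\pm d_2\pm d_3);\\
\mathrm{(II)}\quad&\beta,\ \gamma,\ \beta\pm\gamma,\ \delta,\ \delta+\beta,\ \delta+\gamma,\ \delta+\beta+\gamma.
\end{align*}
\end{lemma}

\begin{proof}
Let $\alpha$ be open in planes with images $\Z\beta$ and $\Z\gamma$. The height bounds for these planes show that all points are in the list (II), for a suitable basis $\beta,\gamma,\delta$. By Lemma~\ref{trans}, at least one of $\beta\pm\gamma$ occurs. By the same lemma, each of the last four points that occurs has a neighbour in the direction $\beta$ and one in the direction $\gamma$. So all four occur. If only one of $\beta\pm\gamma$ occurs, we may assume that it is $\beta+\gamma$. Then we have (I) with $d_1=\beta+\gamma$, $d_2=\delta+\beta$ and $d_3=\delta+\gamma$.
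\end{proof}

The \emph{corners} are the four points $\frac12(d_1\pm d_2\pm d_3)$ in (I), and $\beta,\gamma$ in (II). The other points, and the edges over them, are \emph{soft}. A \emph{line} is the set of points in a two-dimensional subspace. No line contains three corners.

Each soft point belongs to a triple of points generating a subgroup of index two. So a soft edge generates a linear plane with $\alpha$. Therefore $n(\alpha)\leq4$ in case (I), and $n(\alpha)\leq2$ in case (II).

Call $\alpha$ \emph{spherical} if all its soft edges at $v$ end at $a$. \emph{If one soft edge ends at $a$, then $\alpha$ is spherical.} Indeed, let $w,y$ lie over two soft points which generate a subgroup containing no third point. Then $(w,y)$ is closed by Lemma~\ref{geo}(1), and $w\pm y$ is not a weight at $a$. So if $w$ ends at $a$, then $y$ does too. In both configurations such pairs connect all the soft points.

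Now let $\alpha$ be any edge with configuration (I). There are six lines with three points, one through each pair of corners, and each corner is joined to each $d_i$ by one of them. A \emph{frame} at $v$ or $a$ is a triple of edges $w_i$ over $d_i$. Every edge $\xi$ over a corner satisfies
\begin{equation}\label{k}
2\xi=\pm w_1\pm w_2\pm w_3+k\alpha
\end{equation}
for some $k\in\Z$. The parity of $k$ depends only on the frame. If $k\neq0$, then $\gen{w_1,w_2,w_3,\xi}$ has index $|k|$ in $\Lambda$.

A \emph{block} at $v$ or $a$ is a nonlinear plane through that vertex which does not contain $\alpha$. It has at most one edge over each point. So it is three-valent and lies over one of the six lines.

\begin{lemma}\label{block}
Let $\Pi$ be a block over a line $\ell$ through $d_1$, and let $w_1$ be its soft edge.
\begin{enumerate}
\item At most two edges lie over each point off $\ell$.
\item Suppose that the edges $w_2,w_3$ over $d_2,d_3$ are unique, and that two edges lie over some corner off $\ell$. Then, at the vertex of the block, the edges over each corner off $\ell$ are exactly the two with $k=\pm1$ in \eqref{k}.
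\end{enumerate}
\end{lemma}

\begin{proof}
Choose the signs of the edges off $\ell$ so that they agree modulo $\Pi+\Z\alpha$. They lie in at most two classes modulo $\Pi$, which differ by $\alpha$. Each class has at most one edge over each point. This gives (1).

In (2) both classes occur, and together they have at most six edges. By Lemma~\ref{three} each has three: one over each corner, and one of $w_2,w_3$. So $w_2-w_3\equiv\pm\alpha$ modulo $\Pi$. An edge $\xi$ over such a corner is congruent to $w_2$ or $w_3$, and $2\xi=\pm w_1+w_2+w_3+k\alpha$ gives $k=\pm1$.
\end{proof}

\subsection{A vertex of type $D_4$}\label{ss:d4}

A vertex is \emph{of type $D_4$} if its weights are
\[
\alpha,\quad w_1,\quad w_2,\quad w_3,\quad\tfrac12(\alpha\pm w_1\pm w_2\pm w_3)
\]
with $\alpha,w_1,w_2,w_3$ independent. With their negatives they form a root system $D_4$.

\begin{lemma}\label{spherical}
If some critical edge is spherical, there is an open pair at a vertex of type $D_4$.
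\end{lemma}

\begin{proof}
Let $\alpha$ be such an edge, and let $(\alpha,\beta)$ be open at $v$, with ends $a,b$ and plane $P$.

In case (II), the edges $w$ over the last four points form two classes modulo $P$. Each pair $(\beta,w)$ is open, since a closing edge would be a soft edge from $a$ to $b$. Each class has at least three edges, and a plane $\gen{\beta,w}$ contains at most two of them. So $n(\beta)\geq5$, which is impossible. We are therefore in case (I), and we may assume that $\beta$ lies over $\frac12(d_1+d_2+d_3)$.

\step{1} \emph{If $|k|\geq2$ in \eqref{k} for some frame, then $\xi$ joins $v$ and $a$.}
Otherwise Corollary~\ref{cayley}, applied to the linear face $\gen{w_1,w_2,w_3,\xi}$, gives an edge $2\xi\pm w_1\pm w_2\pm w_3$ from $v$ to $a$. Its image in $\Lambda/\Z\alpha$ is divisible by two, hence zero. So its weight is $k\alpha$, which is impossible.

\step{2} \emph{Only one edge lies over each $d_i$.}
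Suppose that $w$ and $w'=w+j\alpha$, with $j\neq0$, lie over $d_1$, and write $2\beta=w+w_2+w_3+k\alpha$. If $(\beta,w)$ is closed, then $\beta-w$ joins $a$ to $b$. Step 1 for $\beta$ and $\beta-w$, with the frame $(w',w_2,w_3)$, then gives $|k\pm j|\leq1$. Hence $(\beta,w)$ is open whenever $k\neq0$ for some choice of $w_2,w_3$.

If a second $d_i$ carried several edges, $\beta$ would thus be open with four soft edges, and $n(\beta)\geq5$. So $w_2$ and $w_3$ are unique. Choose $w$ with $k\neq0$, and the sign of $\alpha$ so that $k=1$. Then $j>0$ by Step 1, and $\gen{\beta,w}$ is a block. By Lemma~\ref{three} for $P$, Lemma~\ref{block}(2) applies to it. So
\[
\xi_\pm=\tfrac12\bigl(w\pm(w_2-w_3)-\alpha\bigr)
\]
are weights at $v$. By Step 1 for the frame containing $w'$, they end at $a$. The pair $(\beta,\xi_+)$ is open, because $\beta+\xi_+$ does not lie over a point and $\beta-\xi_+$ would be soft. Modulo $\gen{\beta,\xi_+,\xi_-}$ we have $w'\equiv(1+j)\alpha\neq0$, which violates the height bound.

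\step{3}
By Lemma~\ref{three}, applied to two planes in which $\alpha$ is open, at least two edges lie over every corner. Let $p$ be a corner other than that of $\beta$. Number the $w_i$ so that $p$ is the image of $\beta-w_2$. Suppose that the pairs
\[
(\beta,w_1)\text{ at }v,\qquad(\beta-w_1,w_2)\text{ at }a,\qquad(\beta-w_1-w_2,w_3)\text{ at }v
\]
are closed in turn. The first edge of the second and third pair is the only possible closing edge of the preceding pair. The last closing edge joins $a$ to $b$ and has weight $\beta-k\alpha$, where $|k|\leq1$. If $|k|=1$, it closes $(\alpha,\beta)$. If $k=0$, two edges at $b$ have weight $\beta$.

So one of these pairs is open. It generates a block, at both $v$ and $a$, over a line which misses $p$. Using a second plane in which $\alpha$ is open, we obtain such a block for every corner $p$. By Lemma~\ref{block}(2), $v$ is of type $D_4$.
\end{proof}

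\begin{lemma}\label{nonspherical}
If no critical edge is spherical, there is an open pair at a vertex of type $D_4$.
\end{lemma}

\begin{proof}
Let $\alpha$ be critical, and let $(\alpha,\beta)$ be open at $v$, with ends $a,b$ and plane $P$. Let $w$ be a soft edge at $v$. Its end $r\neq a$ is joined to $a$ by an edge $\tilde w=w\pm\alpha$. By Lemma~\ref{tet}, one of the following holds:
\begin{itemize}
\item[(A)] $r\neq b$, and $(\beta,w)$ is open;
\item[(B)] $r\neq b$, and $\tilde w$ forms a bridge with an edge $w\pm\beta$ from $r$ to $b$;
\item[(C)] $r=b$, and $w$ forms a bridge with an edge $\tilde w\pm\beta$ from $v$ to $a$.
\end{itemize}
The remaining possibility is that $r=b$ and $(\beta,\tilde w)$ is open. But then $\beta$ is critical, $\alpha$ and $\tilde w$ lie over two of its corners, and $w$ is soft for $\beta$. So $\beta$ would be spherical.

By Lemma~\ref{bridge}(1), all bridges in (B) and (C) have the same $\mu$. If there is such a bridge, then $\mu$ is a weight at $a$. Otherwise its plane has four weights by Lemma~\ref{basic}(4). None of them is a proper multiple of $\mu$, as points are primitive. So they lie over four points in one coset of $\Z\beta$, and there are no such points.

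Each of the three classes modulo $P$ contains a soft edge. By Lemma~\ref{bridge}(2) we get $n(\beta)\geq3$ or $n(\mu)\geq3$.

From now on let $n(\alpha)$ be maximal. Then $n(\alpha)\geq3$, so $\alpha$ has configuration (I). The edge $\alpha$ and the soft edges generate a proper face $Y$. It is linear and has only one edge from $v$ to $a$, so it is the graph of some $\C P^n$.

Cases (A) and (C) give a block at $v$ through $w$, and case (B) gives a block at $a$ through $\tilde w$. This block lies over the line through the images of $\beta$ and $w$. Since $\alpha$ is open over three corners, there is a block over each of the six lines. So at most two edges lie over each point.

In particular, $P$ is three-valent, and its two other edges at $a$ differ by $\alpha$. If both were closed with $\alpha$, they would yield two distinct edges at $v$ over the corner of $\beta$, neither equal to $\beta$. Thus, in each plane in which it is open, \emph{$\alpha$ belongs to an open pair at both of its vertices}.

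\begin{sublemma}\label{single}
Only one edge lies over each $d_i$.
\end{sublemma}

\begin{proof}[Proof of Sublemma \ref{single}]
Suppose that two edges lie over $d_1$.

\step{1}
At most one corner carries a single edge. If one does, Lemma~\ref{three} shows that every $d_i$ carries two.

Let $\Pi$ be a block over a line through $d_1$. For each point off that line which carries two edges, take the midpoint of their weights, signed as in the proof of Lemma~\ref{block}. The differences of these midpoints lie in the span of $\Pi$. If both corners off the line carry two edges, one such difference is the soft edge of $\Pi$. Otherwise there are three midpoints, and their differences span $\Pi$. So all blocks at the same vertex over the same line have the same soft edge.

Consequently, for every open pair $(\alpha,\beta)$, one edge over $d_1$ satisfies (B) and the other satisfies (A) or (C). If a corner carried a single edge, this would hold for every $d_i$, and $n(\mu)\geq4>n(\alpha)$. So every corner carries two edges.

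\step{2}
Identify the vertices of $Y$ with vectors so that $v=0$, $a=\alpha$, and the edges are the differences. The edge $\alpha$ and the edges over $d_1$ generate a plane $R\subset Y$ with four vertices. By the height bound for the blocks of Step 1, the two edges over $d_1$ differ by $\alpha$, both at $v$ and at $a$. Hence the four vertices form a parallelogram.

Let $\ell,\ell'$ be the two three-point lines through $d_1$. There is a basis $z,z'$ of $\Lambda/R$ such that the corners of $\ell$ and $\ell'$ map to $z$ and $z'$. At each vertex $x$ of $R$, the weights outside $R$ form sets
\[
I(x)\subset z+R,\qquad I'(x)\subset z'+R,\qquad F_\pm(x)\subset z\pm z'+R,
\]
with $|I(x)|=|I'(x)|=4$. At $v$ and $a$, the sets $F_\pm$ consist of the edges over $d_2$ and $d_3$.

Choose an open pair $(\alpha,\beta)$ at $v$ with $\beta$ over $\ell$. Let $\rho'$ be the end of the edge over $d_1$ which satisfies (B), and let $\rho$ be the end of the other. Call the four edges between $\{0,\rho'\}$ and $\{\alpha,\rho\}$ the \emph{cut} of $\ell$. We claim that each edge of the cut lies in a nonlinear plane inside $R+\Z z$.

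Only the edge from $\rho$ to $\rho'$ needs an argument. In case (A), choose the sign of $\beta$ so that $\beta-\rho'$ joins $\rho'$ to $b$. Then $(\rho-\rho',\beta-\rho')$ is open. Indeed, a closing edge $\beta-\rho$ would close $(\beta,\rho)$, and a closing edge $\beta+\rho-2\rho'$ would violate the height bound for $\gen{\beta,\rho}$. In case (C), $\rho=b$ is a vertex of $P$. The height bound excludes $\rho+\rho'=\alpha$, so $\rho'=\rho\pm\alpha$ and the edge lies in $P$.

Define the cut of $\ell'$ in the same way.

\step{3}
Let $e_1,e_2$ be the two edges at $x$ in the cut of $\ell'$. They form a basis of $R$. By the height bounds for their planes, $I(x)$ takes at most two consecutive values modulo each $e_i$. Hence
\begin{equation}\label{para}
I(x)=\{m(x)+\tfrac12(\pm e_1\pm e_2)\}
\end{equation}
for some vector $m(x)$. By \eqref{cong}, $m(x)-m(y)$ is a multiple of $x-y$ for any two vertices $x,y$ of $R$. So $m(x)=m(0)-\kappa x$ for a constant $\kappa$. Define $m'$ and $\kappa'$ for $I'$ likewise.

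Let $\zeta$ be the end of the edge of $R$ at $0$ which is not in the cut of $\ell'$. We claim that
\begin{equation}\label{kappa}
\kappa=0\ \text{ if $0\zeta$ is a side of $R$},\qquad\kappa=\pm1\ \text{ if it is a diagonal.}
\end{equation}
Take $e_1,e_2$ at $0$, signed so that $\zeta=e_1+e_2$. Each of the weights $\xi_\pm=m(0)\pm\frac12(e_1-e_2)$ generates a two-valent face with $\zeta$. So $I(\zeta)$ contains $\xi_\pm+\epsilon_\pm\zeta$, where $\epsilon_\pm=0$ if $\xi_\pm$ ends at $\zeta$, and $|\epsilon_\pm|=1$ otherwise. We compare this with \eqref{para} at $\zeta$.

If $0\zeta$ is a side, we may number the $e_i$ so that the cut edges at $\zeta$ are $e_1-\zeta$ and $e_2+\zeta$. Then $\epsilon_\pm=-\kappa\mp1$, so $\kappa=0$. If $0\zeta$ is a diagonal, the cut edges at $\zeta$ are $e_1,e_2$, and $\epsilon_\pm=-\kappa$. Were $\kappa=0$, the edges $\zeta,\xi_+,\xi_-$ would have the same end. An edge $w_2$ over $d_2$ has a different end, and $\gen{\zeta,\xi_+,\xi_-,w_2}$ has index two. Corollary~\ref{cayley} would then give a weight with $z'$-coefficient $2$. This proves \eqref{kappa}.

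\step{4} \emph{The two cuts are not equal.}
Suppose that they are. Then $\kappa\pm\kappa'$ is even by \eqref{kappa}. Let $e$ be a cut edge at $x\in\{0,\alpha\}$, and let $\varphi\colon R\to\Z$ be onto with kernel $\Z e$. For $f\in F_\pm(x)$ put
\[
u(f)=\varphi\bigl(f-m(x)\mp m'(x)\bigr).
\]
The nonlinear plane $\Pi\subset R+\Z z$ through $e$ contains the two weights $\xi\in I(x)$ with $\varphi(\xi-m(x))=s/2$, for some sign $s$. Modulo $\Pi$, the set $I'(x)$ splits into two classes of size two, which we label by the values $\pm\frac12$ of $\varphi(\,\cdot-m'(x))$. A weight $f\in F_+$ then has label $u(f)-s/2$, and for $f\in F_-$ the weight $-f$ has label $s/2-u(f)$. By the height bound, $u\in\{0,s\}$ on $F_+\cup F_-$.

The plane through $e$ in $R+\Z z'$ gives in the same way $u\in\{0,\pm s'\}$ on $F_\pm$, for some sign $s'$. So $u$ vanishes identically on one of $F_+,F_-$. By Lemma~\ref{three}, each of the two classes modulo $\Pi$ needs a third element. So $u$ also has a zero on the other set.

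Taking $x=0$ and $e\neq\alpha$, we see that one of the sets $F_\pm$ has only one element $f(x)$. This element has $u=0$ for both cut edges at $x$. Hence $f(x)=m(x)\pm m'(x)$ for $x=0$ and $x=\alpha$. But $f(\alpha)=f(0)\pm\alpha$ in $Y$. So $\kappa\pm\kappa'$ is odd, a contradiction.

\step{5}
The cut of $\ell'$ therefore separates $\{0,\rho\}$ from $\{\alpha,\rho'\}$. After exchanging $\ell$ and $\ell'$ if necessary, $0\rho$ is a side of $R$. Then $\rho'-\alpha=\pm\rho$, and $m$ is constant by \eqref{kappa}. By \eqref{para}, the only two elements of $I(0)$ which differ by a multiple of $\rho$ are $m\pm\rho/2$. The same holds for $I(\rho')$. Choose the sign of $\beta$ so that $\beta\in I(0)$.

In case (A), $\beta$ lies in a nonlinear plane with $\rho$. The edge $\beta\pm\rho'$ from $\rho'$ to $b$ lies in a nonlinear plane with $\rho'-\alpha$. These planes have at least three weights, so both edges are of the form $m\pm\rho/2$. This is impossible, since they differ by $\rho'$.

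In case (C) we have $\rho'=\rho+\alpha$, and $I(0)$ contains two weights which differ by $\tilde w=\rho-\alpha=\rho'-2\alpha$. This contradicts \eqref{para}, in which $\{e_1,e_2\}=\{\alpha,\rho'\}$.
\end{proof}

By Lemma~\ref{three}, two edges now lie over every corner. The frame at $a$ arises from the frame at $v$ by adding $\pm\alpha$ to each of its three edges. So the parity of $k$ in \eqref{k} is different at $v$ and at $a$. By Lemma~\ref{block}(2), all blocks are at the vertex where $k$ is odd. There is one over every line, so this vertex is of type $D_4$. We have seen that $\alpha$ belongs to an open pair there.
\end{proof}

Normalize the roots of $D_4$ to have squared length $2$. Up to sign they fall into three orthogonal quadruples $A,B,C$. Roots from different quadruples generate sixteen planes, each of which contains one root from each quadruple.

\begin{lemma}\label{sixteen}
If there is an open pair at a vertex $v$ of type $D_4$, then all sixteen planes are nonlinear.
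\end{lemma}

\begin{proof}
Each quadruple generates a proper four-valent face, which is the graph of $S^8$ or of $\C P^4$.

In the first case, the second vertex has the same weights as $v$. Indeed, the sums of the squares of the weights at the two vertices agree modulo four independent linear forms, so they are equal. Taking traces, the second vertex has twelve nonzero lattice vectors of total squared length $24$. They must all be roots.

In the second case, let $\alpha$ be in the quadruple and let $a$ be its end. Then $\alpha$ has configuration (I). The soft edges $w_i\pm\alpha$ at $a$ are not roots, and for this frame $k$ is even. By Lemma~\ref{block}(2),
\begin{equation}\label{noblock}
\text{every nonlinear plane through $a$ contains $\alpha$.}
\end{equation}

Let $(\alpha_1,\beta_1)$ be open, where $A=\{\alpha_i\}$ and $B=\{\beta_j\}$ have ends $a_i$ and $b_j$. We show that every pair $(\alpha_i,\beta_j)$ is open. If both faces are of type $S^8$, a closing edge would contradict \eqref{triangle}.

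Let $A$ be of type $\C P^4$ and $B$ of type $S^8$. Then $a_i\neq b_1$. A closing edge $t$ of $(\alpha_i,\beta_j)$ is a root in $C$. For $l\neq j$ the pair $(t,\beta_l)$ at $b_1$ is closed by \eqref{noblock}. Its closing edge is a second edge of $A$ from $v$ to $a_i$, which does not exist.

Let both faces be of type $\C P^4$, and apply Lemma~\ref{tet} to $w=\beta_j$ with $j\neq1$. The pair $(\beta_1,\beta_j)$ has a closing edge $t$, and \eqref{noblock} excludes a bridge. If $b_j=a_1$, then $(\alpha_1,t)$ is open, although $t$ does not lie over a corner of $\alpha_1$. So $b_j\neq a_1$ and $(\alpha_1,\beta_j)$ is open. Repeating this with $A$ and $B$ exchanged completes the proof.
\end{proof}

\subsection{Proof of the main results}

We now drop the assumption of minimality.

\begin{prop}\label{final}
Every nonlinear face $\Gamma$ of rank four is twelve-valent and has a vertex of type $D_4$.
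\end{prop}

\begin{proof}
For minimal faces this follows from Lemmas \ref{exist}, \ref{spherical} and \ref{nonspherical}. We show by induction on the valence that $\Gamma$ is minimal. Suppose not. By induction, all its proper nonlinear faces of rank four are minimal. Choose one whose lattice $L$ has the largest index $m\geq2$ in the lattice of $\Gamma$. Let $v$ be a vertex of this face as in Lemma~\ref{sixteen}, with roots $\pm e_i\pm e_j$.

Let $U$ consist of the $24$ unit vectors $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The convex hull of the roots is
\[
K=\{x: x\cdot u\leq1\text{ for all }u\in U\}.
\]
For $u\in U$, the lattice $H=L\cap u^\perp$ is generated by six pairs of roots and contains four of the sixteen planes. Write $U\cap u^\perp=\{\pm f_1,\pm f_2,\pm f_3\}$. The facet $x\cdot u=1$ of $K$ is the octahedron with vertices $u\pm f_i$.

Let $w$ be a weight of $\Gamma$ at $v$ with $w\cdot u\neq0$. The face $H+\Z w$ is nonlinear and has index $m|w\cdot u|$. By the choice of $m$, all weights at $v$ therefore lie in $K$.

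If $m|w\cdot u|\geq2$, this face is minimal and twelve-valent, so it has six weights in $w+H$. The four planes in $H$ are the kernels of four linear forms $\frac12(\pm f_1\pm f_2\pm f_3)$ with sum zero. By the height bound, each form takes at most two consecutive values on the six weights. So the weights correspond to six vectors in $\{0,1\}^4$ with the same coordinate sum, which must be $2$. Thus
\begin{equation}\label{octa}
m|w\cdot u|\geq2\quad\Longrightarrow\quad w\text{ is one of six weights }c\pm f_1,\ c\pm f_2,\ c\pm f_3
\end{equation}
for some vector $c$.

Now let $w$ be a longest weight at $v$ outside $L$. The vector $mw\in L$ is not a root, so it lies outside $K$. Hence \eqref{octa} applies for some $u$, and $w-2f$ is a weight for some $f\in U$. This weight is not in $L$, because $2f\in L$. So $|w-2f|\leq|w|$, which together with $w\in K$ gives $w\cdot f=1$.

Apply \eqref{octa} with $u=f$. The resulting octahedron is a translate of a facet of $K$ and is contained in that facet, so the two coincide. Then $w$ is a root, a contradiction.
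\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $\Gamma_M$ is linear, apply Proposition~\ref{linear} and Theorem~\ref{gkm}. Suppose that it is not. The action is effective, so $\Gamma_M$ has rank $\dim T$. If $\dim T=4$, Proposition~\ref{final} gives the exceptional case.

If $\dim T>4$, restrict to a generic four-dimensional subtorus. We can choose it so that the weights at each vertex stay pairwise independent, and so that no nonzero combination of weights of $\Gamma_M$ with integer coefficients in $[-2,2]$ restricts to zero. Open pairs then stay open, so there is a vertex of type $D_4$ for the subtorus. The relations defining this type also hold for $T$. So the weights of $T$ at that vertex have rank four, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{acs}]
The manifolds $M_L$ are almost complex, and a homotopy four-sphere is not. So no two-valent face is a biangle. Under hypothesis (1) this leaves only the graph of $\C P^n$.

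If $\dim T\geq4$, each of the other linear graphs has such a face. For a sphere this follows from the Sylvester--Gallai theorem. For $\OO P^2$ take $\gen{\alpha_1,\alpha_2}$. For $\HH P^n$ take $\gen{a_i+a_j,a_i-a_j}$ with $|a_i\wedge a_j|$ maximal. A further weight in this plane would give $a_l=pa_i+qa_j$ with $p+q$ odd and $|p|,|q|\leq1$, which is impossible.
\end{proof}

\section{Integer coefficients}\label{sec:integer}

We have determined the labels of the graph in the weight lattice, so the integral theorem of \cite{GW} extends as well.

\begin{theorem}
Let $M$ be as in Theorem~\ref{main}(1) or (2), and exclude the exceptional case. Suppose that $H^{\odd}(M;\Z)=0$ and that no prime divides two weights at the same fixed point. Then there are a CROSS $N$ and a ring isomorphism $H^*(M;\Z)\cong H^*(N;\Z)$ which preserves the Pontryagin classes.
\end{theorem}

\begin{proof}
Under these two assumptions the labelled graph determines the integer cohomology ring and the Pontryagin classes \cite[Section 6]{GW}. The linear action with the same graph also satisfies both assumptions.
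\end{proof}

\appendix
\section{Examples and limits of the method}

The hypothesis of Theorem~\ref{main}(1) holds for suitable two-dimensional subtori of any GKM$_3$-action. For a generic two-plane in the Lie algebra, the coefficients expressing one restricted weight through two others are not integers. This condition is open, so it is also met by a rational two-plane.

The weights of the maximal torus on $F_4/\Spin(8)$ are the short roots of $F_4$, which form a system $D_4$. This manifold has Euler characteristic $6$, while the simply connected CROSSs of dimension $24$ have Euler characteristic $2$, $7$ or $13$. So the exception in Theorem~\ref{main}(2) occurs. The manifolds $\Sp(3)/\Sp(1)^3$ and $\SU(3)/T^2$ show that there are exceptions in other dimensions when $\dim T$ is three or two. In all three examples some weight is the sum of two others, in accordance with Theorem~\ref{main}(1).

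Positive curvature entered the proof only through the orientability of the $M_L$ and Lemma~\ref{geo}. The following GKM actions satisfy all of these conclusions:
\begin{itemize}
\item $T^4$ acting on $S^8\times S^{16}$, with weights $A$ on the first factor and $B\cup C$ on the second, where $A,B,C$ are the orthogonal quadruples of $D_4$;
\item $T^3$ acting on $S^2\times S^{12}$, with weight $(1,0,0)$ on the first factor and the other six nonzero vectors of $\{0,1\}^3$ on the second.
\end{itemize}
We do not know whether these actions preserve a metric of positive curvature. To identify the exceptional case with $F_4/\Spin(8)$, or to show that the known examples account for all GKM$_2$-actions of three-tori, one would need a further obstruction.

\end{document}
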